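\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{An elementary approach to van den Ban's convexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 53C35, 53D20}
\keywords{Semisimple symmetric space, Iwasawa projection, simple root, convex cone}

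\begin{document}

\begin{abstract}
Let $G$ be a real semisimple Lie group with an involution, and let $H$ be the identity component of the fixed point group. Van den Ban's theorem says that the Iwasawa projection of an $H$-orbit in $G/K$ is the sum of a polytope and a cone. We give a short proof by linear algebra in the exterior algebra of the Lie algebra of $G$. One inclusion follows from the Cauchy--Schwarz inequality. The other follows from the intermediate value theorem along one-parameter subgroups of $H$ attached to simple roots.
\end{abstract}

\maketitle

\section{Introduction}

In 1973, Kostant \cite{K} showed that the Iwasawa projection of a $K$-orbit in a Riemannian symmetric space $G/K$ is the convex hull of a Weyl group orbit. Van den Ban \cite{V} replaced $K$ by a symmetric subgroup $H$, in general non-compact, and found that the image is then the sum of such a convex hull and a polyhedral cone. His proof is an induction over centralizers, inspired by Heckman. It rests on a properness lemma and on the computation of the critical sets and Hessians of the components of the projection. B\u alibanu and van den Ban \cite{BV} later extended this method to arbitrary minimal parabolic subgroups, a generalization that we do not treat.

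A second proof, for complex $G$ and an antilinear involution, is due to Foth and Otto \cite{FO}. They realize the projection as a moment map on a symplectic leaf of the Evens--Lu Poisson structure \cite{EL}. They then take the properness lemma from \cite{V}, apply the convexity theorem of Hilgert, Neeb and Plank \cite{HNP}, and compute the local moment cones. Otto \cite{O} carried the symplectic method over to real groups.

In this paper we prove van den Ban's theorem for all real semisimple symmetric spaces by a direct argument. It needs no properness, no critical points or Hessians, no induction on the rank and no earlier convexity theorem, not even Kostant's. The main observation is that only simple roots matter. They come in two kinds, and along each of them a one-parameter subgroup of $H$ moves the projection on a line. For a root of the first kind the motion covers the segment down to the reflected point, and for a root of the second kind it covers a half-line. These motions fill an explicit polyhedron $\Omega$. A single inequality shows that the image does not leave $\Omega$.

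The closest model for the argument is Kostant's own proof of the case $H=K$, which combines finite dimensional representations with a reduction to smaller groups; see also the variant of Zellhofer and K\"ohl \cite{ZK}. Reading off the Iwasawa projection from norms of highest weight vectors is classical. So are the comparison of eigenvalues with norms, as in Weyl's inequalities, and the motion of a point towards its mirror image, as in Horn's theorem \cite{Ho}. What we add in order to handle a non-compact $H$ is the description of the image by $\Omega$ and the estimate in Proposition \ref{upper}.

\section{Van den Ban's theorem}\label{vdb}

Our notation is close to that of \cite{FO}. The group $G$ is real, connected and semisimple with finite center, $\tau$ is an involution of $G$, and $H$ is the identity component of $G^\tau$. Choose a Cartan involution $\theta$ commuting with $\tau$, and put $K=G^\theta$ and $\sigma=\theta\tau$. The decompositions of the Lie algebra into $(\pm1)$-eigenspaces of $\theta$, $\tau$ and $\sigma$ are written
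\[ \fg=\fk+\fp=\fh+\fq=\fg_++\fg_- . \]
Thus $\fg_+=\fk\cap\fh+\fp\cap\fq$ and $\fg_-=\fk\cap\fq+\fp\cap\fh$. We use the inner product $\langle Y,Z\rangle=-\kappa(Y,\theta Z)$, where $\kappa$ is the Killing form. By the Cartan decomposition, $K\cap H$ is compact and connected, and $H=\exp(\fp\cap\fh)(K\cap H)$.

Let $\fa^{-\tau}$ be maximal abelian in $\fp\cap\fq$, and extend it to a maximal abelian subspace $\fa=\fa^{-\tau}+\fa^\tau$ of $\fp$ with $\fa^\tau\subset\fh$. The roots of $\fa^{-\tau}$ in $\fg$ form a possibly non-reduced root system $\Delta$ in the dual of $\fa^{-\tau}$ \cite{R}. Denote the root spaces by $\fg^\gamma$ and the centralizer of $\fa^{-\tau}$ by $\fg^0$. All these spaces are $\sigma$-stable, and we put $\fg^\gamma_\pm=\fg^\gamma\cap\fg_\pm$. Let $H_\gamma\in\fa^{-\tau}$ be orthogonal to $\ker\gamma$ with $\gamma(H_\gamma)=1$, so that the reflection in $\gamma$ is $s_\gamma Y=Y-2\gamma(Y)H_\gamma$.

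Fix a positive system $\Delta^+\subset\Delta$. As in \cite{V} and \cite[Section 3]{FO}, take a positive system for the roots of $\fa$ whose non-zero restrictions make up $\Delta^+$. It gives an Iwasawa decomposition $G=NAK$, with middle projection $\mu:G\to A$, such that
\[ \fn^1\subset\fn\subset\fg^0+\fn^1,\qquad\text{where}\quad \fn^1=\sum_{\gamma\in\Delta^+}\fg^\gamma . \]
With $\pr:\fa\to\fa^{-\tau}$ the projection along $\fa^\tau$, define
\[ \Phi=\pr\circ\log\circ\mu,\qquad
\cW=N_{K\cap H}(\fa^{-\tau})/Z_{K\cap H}(\fa^{-\tau}),\qquad
\Gamma=\sum_{\gamma\in\Delta^+,\ \fg^\gamma_-\neq0}\R_+H_\gamma , \]
where $\R_+=[0,\infty)$. The group $\cW$ permutes $\Delta$ and is finite. Since $K\cap H$ commutes with $\sigma$, a representative of $w\in\cW$ maps $\fg^\gamma_\pm$ onto $\fg^{w\gamma}_\pm$.

\begin{remark}\label{sl2}
We recall the usual $\mathfrak{sl}_2$ computation. Let $E\ne0$ lie in $\fg^\gamma_+$ or in $\fg^\gamma_-$. Then $[E,\theta E]\in\fg^0\cap\fp\cap\fg_+=\fa^{-\tau}$. Since $\kappa([E,\theta E],Y)=-\|E\|^2\gamma(Y)$ for $Y\in\fa^{-\tau}$, this bracket is a non-zero multiple of $H_\gamma$. Hence the one-parameter group generated by $E+\theta E$ fixes $\ker\gamma$ and rotates the plane spanned by $H_\gamma$ and $E-\theta E$. After $E$ is rescaled, $\exp(E+\theta E)$ acts on $\fa^{-\tau}$ as $s_\gamma$. If $E\in\fg_+$, then $E+\theta E\in\fk\cap\fh$, and so $s_\gamma\in\cW$.
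\end{remark}

Here is the result to be proved.

\begin{theorem}[Van den Ban \cite{V}]\label{VDB}
For every $X\in\fa^{-\tau}$ and $a=\exp X$,
\[ \Phi(Ha)=\conv(\cW.X)-\Gamma . \]
\end{theorem}

\begin{remark}\
\begin{itemize}
\item The case $\tau=\theta$ is Kostant's nonlinear theorem. The case of a complex group with an antilinear involution is the one proved in \cite{FO}; see also Remark \ref{leaf}.
\item The theorem is stated in \cite{V} for open subgroups $H'\subset G^\tau$ with $H'=H\,Z_{K\cap H'}(\fa^{-\tau})$. Replacing $H$ by $H'$ changes neither $\cW$ nor $\Phi(Ha)$, so this version is covered too.
\end{itemize}
\end{remark}

\section{Simple roots and exterior powers}\label{ext}

Let $S$ be the set of simple roots of $\Delta^+$. We write $Y\preceq Z$ if $Z-Y$ is a non-negative combination of the basis vectors $H_\beta$, $\beta\in S$. The simple roots of the first kind mentioned in the introduction are
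\[ S_c=\{\beta\in S:\ \fg^\beta+\fg^{2\beta}\subset\fg_+\}, \]
where $\fg^{2\beta}=0$ if $2\beta$ is not a root. Note that $H_\beta\in\Gamma$ for $\beta\in S\setminus S_c$. Let $\Delta_c$ be the set of roots in the span of $S_c$, and let $\cW_c$ be the group generated by the $s_\beta$ with $\beta\in S_c$. By Remark \ref{sl2}, $\cW_c\subset\cW$.

\begin{lemma}\label{compact}
We have $\fg^\gamma\subset\fg_+$ for all $\gamma\in\Delta_c$. The cone $\Gamma$ is $\cW_c$-stable.
\end{lemma}

\begin{proof}
Each $\gamma\in\Delta_c$ is $\cW_c$-conjugate to $\beta$ or $2\beta$ for some $\beta\in S_c$, which gives the first claim. Consequently a positive root with $\fg^\gamma_-\ne0$ has a positive coefficient at some simple root outside $S_c$. An element $w\in\cW_c$ does not change this coefficient. So $w\gamma$ is again a positive root with $\fg^{w\gamma}_-\neq0$.
\end{proof}

Next we introduce coordinates for $\Phi$. The group $G$ and the involution $\sigma$ act on the exterior algebra $V=\bigwedge\fg$. For the induced inner product, $K$ and $\sigma$ act by orthogonal operators and $\fp$ by symmetric ones. In particular, $V$ is the orthogonal sum of its $\fa$-weight spaces. The group $NA$ is triangular in any suitably ordered basis of $\fa$-weight vectors.

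For $\beta\in S$ let $\fn_\beta$ be the sum of those $\fg^\gamma$ for which $\beta$ has a positive coefficient in $\gamma$. Let $v_\beta\in V$ be a unit vector in the top exterior power of $\fn_\beta$, and put $\lambda_\beta(Y)=\tr(\ad Y|_{\fn_\beta})$ for $Y\in\fa^{-\tau}$. As $\fn_\beta$ is $\sigma$-stable, $\sigma v_\beta=\pm v_\beta$.

\begin{lemma}\label{coord}
Let $\beta\in S$.
\begin{enumerate}
\item The line $\R v_\beta$ is stable under $\fg^0$. It is annihilated by $\fn$, and by $\fg^{-\gamma}$ and $\fg^{-2\gamma}$ for $\gamma\in S\setminus\{\beta\}$.
\item We have $\lambda_\beta(H_\beta)>0$, and $\lambda_\beta(H_\gamma)=0$ for $\gamma\in S\setminus\{\beta\}$.
\item If $m\in K\cap H$ represents $w\in\cW$, then $m^{-1}v_\beta$ is an $\fa$-weight vector of weight $\lambda_\beta\circ w\circ\pr$.
\item For all $g\in G$ we have $\lambda_\beta(\Phi(g))=-\log\|g^{-1}v_\beta\|$.
\end{enumerate}
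\end{lemma}

\begin{proof}
(1) All the listed subspaces normalize $\fn_\beta$, so their elements act on $v_\beta$ by their traces on $\fn_\beta$. A nilpotent element has trace zero.

(2) For $\gamma\neq\beta$, Remark \ref{sl2} writes $H_\gamma$ as a multiple of a bracket of two elements that annihilate $v_\beta$. Thus $\lambda_\beta$ is orthogonal to all simple roots other than $\beta$. It is a non-empty sum of positive roots, so $\langle\lambda_\beta,\lambda_\beta\rangle>0$ forces $\langle\lambda_\beta,\beta\rangle>0$.

(3) On $\fa^{-\tau}$ this is clear. If $Z\in\fa^\tau$, then $Z'=\Ad(m)Z$ lies in $\fg^0\cap\fg_-$. So $Z'v_\beta$ is a multiple of $v_\beta$ lying in the opposite eigenspace of $\sigma$. Hence $Z'v_\beta=0$, that is, $Zm^{-1}v_\beta=0$.

(4) If $g=nbk$ is the Iwasawa decomposition, then $\|g^{-1}v_\beta\|=\|b^{-1}v_\beta\|$. Now use (3) with $m=e$.
\end{proof}

The non-compact directions of $H$ are controlled by the following inequality.

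\begin{lemma}\label{cosh}
Let $T\in\fp\cap\fh$, and let $u\in V$ be a unit vector with $\sigma u=\pm u$. Then
\[ \langle\exp(T)u,u\rangle\ \geq\ 1+\tfrac12\|Tu\|^2 . \]
\end{lemma}

\begin{proof}
Expand the exponential. Since $\sigma T=-T$, the vectors $T^{2j+1}u$ and $u$ lie in opposite eigenspaces of $\sigma$ and are orthogonal. Since $T$ is symmetric, $\langle T^{2j}u,u\rangle=\|T^ju\|^2\geq0$.
\end{proof}

\section{Convexity}\label{conv}

Neither side of Theorem \ref{VDB} changes when $X$ is replaced by a $\cW$-conjugate. We may therefore assume that $X$ is maximal for $\preceq$ in its orbit. By Remark \ref{sl2} this implies
\begin{equation}\label{dominant}
\gamma(X)\geq0\quad\text{for all }\gamma\in\Delta^+\text{ with }\fg^\gamma_+\neq0 .
\end{equation}
We will compare both sides with the $\cW_c$-stable convex polyhedron
\[ \Omega=\{Y\in\fa^{-\tau}:\ wY\preceq X\ \text{ for all }w\in\cW_c\}. \]

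\begin{prop}\label{upper}
The image $\Phi(Ha)$ is contained in $\Omega$.
\end{prop}

\begin{proof}
Let $g=ha$ with $h\in H$, and $Y=\Phi(g)$. Fix $w\in\cW_c$ and $\beta\in S$, and abbreviate $v=v_\beta$, $\lambda=\lambda_\beta$. By Lemma \ref{coord}(2) it is enough to show that $\lambda(wY)\leq\lambda(X)$.

Consider the subalgebra
\[ \fl=\fg^0+\sum_{\gamma\in\Delta^+\cup\Delta_c}\fg^\gamma\ \supset\ \fa+\fn . \]
Let $V'$ be the $\fg_+$-module and $V''$ the $\fl$-module generated by $v$. The line $\R v$ is stable under $\fg^0+\fn^1$. By the Poincar\'e--Birkhoff--Witt theorem, $V'$ is therefore spanned by the vectors $E_1\cdots E_rv$ with $r\geq0$, $E_i\in\fg_+^{-\gamma_i}$ and $\gamma_i\in\Delta^+$. Likewise, $V''$ is spanned by the vectors $E_1\cdots E_rv$ with $E_i\in\fg^{-\gamma_i}$ and $\gamma_i\in\Delta^+\cap\Delta_c$. So $V''\subset V'$ by Lemma \ref{compact}. The space $V'$ is stable under $K\cap H$, and $\sigma$ acts on it by a sign. Since $\fg_+^{-\gamma}=\theta\fg_+^\gamma$, condition (\ref{dominant}) shows that the eigenvalues $\lambda(X)-\sum\gamma_i(X)$ of $X$ on $V'$ are at most $\lambda(X)$. Thus
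\begin{equation}\label{norm}
\|au'\|\leq e^{\lambda(X)}\|u'\|\qquad\text{for all }u'\in V'.
\end{equation}

By Remark \ref{sl2}, $w$ has a representative $m\in K\cap H$ that is a product of exponentials of elements of $\fl$. Hence $m^{-1}v\in V''$. Write $g=pk$ with $p\in NA$ and $k\in K$. Then $p$ acts on $V''$ by a triangular matrix, and by Lemma \ref{coord}(3) one of the diagonal entries is $e^{\lambda(wY)}$. Let $u\in V''$ be a unit eigenvector of $p$ for this eigenvalue, so that
\[ \|g^{-1}u\|=\|p^{-1}u\|=e^{-\lambda(wY)} . \]

Finally write $h=\exp(-T)\,l$ with $T\in\fp\cap\fh$ and $l\in K\cap H$, so that $\exp T=lag^{-1}$. Lemma \ref{cosh}, the Cauchy--Schwarz inequality and (\ref{norm}) give
\[ 1\leq\langle\exp(T)u,u\rangle=\langle g^{-1}u,\ al^{-1}u\rangle\leq e^{-\lambda(wY)}e^{\lambda(X)} . \qedhere \]
\end{proof}

For the opposite inclusion we let $H$ move the projection along one simple root at a time. The segment joining $Y$ and $Z$ is denoted by $\overline{Y,Z}$.

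\begin{lemma}\label{moves}
Let $g\in G$, $Y=\Phi(g)$ and $\beta\in S$.
\begin{enumerate}
\item If $\beta\notin S_c$, then $Y-\R_+H_\beta\subset\Phi(Hg)$.
\item If $\beta\in S_c$ and $\beta(Y)>0$, then $\overline{Y,s_\beta Y}\subset\Phi((K\cap H)g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-zero $E$ in $\fg^\beta_-$ or $\fg^{2\beta}_-$ in case (1), and in $\fg^\beta_+$ in case (2). Put $T=E+\tau E\in\fh$ and $Y_t=\Phi(\exp(-tT)g)$. By Lemma \ref{coord}(4),
\[ \lambda_\gamma(Y_t)=-\log\|g^{-1}\exp(tT)v_\gamma\|\qquad(\gamma\in S). \]
For $\gamma\neq\beta$ we have $Tv_\gamma=0$, so this coordinate is constant. Hence the continuous path $Y_t$, which starts at $Y$, stays on the line $Y+\R H_\beta$. On this line $\lambda_\beta$ is an increasing coordinate. By the intermediate value theorem, we only have to show that $\lambda_\beta(Y_t)$ gets small enough.

(1) Here $T=E-\theta E\in\fp\cap\fh$. Moreover $Tv_\beta\neq0$, because $ETv_\beta=-[E,\theta E]v_\beta$ is a non-zero multiple of $\lambda_\beta(H_\beta)v_\beta$. By Lemma \ref{cosh}, $\|\exp(tT)v_\beta\|\to\infty$ as $t\to\infty$. Therefore $\lambda_\beta(Y_t)\to-\infty$.

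(2) Here $T=E+\theta E\in\fk\cap\fh$, and we scale $E$ so that $\exp(\pm T)$ represents $s_\beta$. Then $u=\exp(T)v_\beta$ is a unit vector of weight $\lambda_\beta\circ s_\beta\circ\pr$. Writing $g=pk$ with $p\in NA$ and $k\in K$, we get from triangularity
\[ \|g^{-1}u\|=\|p^{-1}u\|\geq\langle p^{-1}u,u\rangle=e^{-\lambda_\beta(s_\beta Y)} . \]
Thus $\lambda_\beta(Y_1)\leq\lambda_\beta(s_\beta Y)<\lambda_\beta(Y_0)$.
\end{proof}

The next lemma says how far the motions of type (2) reach. Let $C$ be the cone spanned by the $H_\beta$ with $\beta\in S_c$. Call $Z\in\fa^{-\tau}$ \emph{dominant} if $\beta(Z)\geq0$ for all $\beta\in S_c$. Every $\cW_c$-orbit contains exactly one dominant point.

\begin{lemma}\label{descent}
Let $F\subset\fa^{-\tau}$ be a closed set such that
\begin{equation}\label{star}
\overline{Y,s_\beta Y}\subset F\quad\text{whenever }Y\in F,\ \beta\in S_c\text{ and }\beta(Y)>0 .
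\end{equation}
If $Z$ is dominant and $F$ meets $Z+C$, then $\cW_c.Z\subset F$.
\end{lemma}

\begin{proof}
Let $Y$ be a point of $F\cap(Z+C)$ nearest to $Z$, and write $Y-Z=\sum_{\beta\in S_c}c_\beta H_\beta$ with $c_\beta\geq0$. Suppose that $Y\neq Z$. Since
\[ 0<\|Y-Z\|^2=\sum_{\beta\in S_c} c_\beta\langle H_\beta,Y-Z\rangle, \]
some $\beta\in S_c$ satisfies $c_\beta>0$ and $\beta(Y)>\beta(Z)\geq0$. For small $\varepsilon>0$ the point $Y-\varepsilon H_\beta$ then lies in $F\cap(Z+C)$ and is nearer to $Z$, a contradiction. So $Z\in F$.

If $\cW_c.Z\setminus F$ were non-empty, let $Z'$ be a maximal element of it for $\preceq$. As $Z'\neq Z$, there is $\beta\in S_c$ with $\beta(Z')<0$. Then $s_\beta Z'\succ Z'$, so $s_\beta Z'\in F$. Applying (\ref{star}) to this point gives $Z'\in F$, again a contradiction.
\end{proof}

We can now prove Theorem \ref{VDB}, together with a description of the image by inequalities.

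\begin{theorem}\label{main}
If $X$ satisfies {\rm(\ref{dominant})} and $a=\exp X$, then
\[ \Phi(Ha)=\Omega=\conv(\cW.X)-\Gamma . \]
\end{theorem}

\begin{proof}
Put $P=\conv(\cW.X)-\Gamma$. If $m\in K\cap H$ represents $w\in\cW$, then $\Phi(ma)=wX$. So Proposition \ref{upper} gives $\cW.X\subset\Phi(Ha)\subset\Omega$. The set $\Omega$ is convex, and $\Omega-\Gamma\subset\Omega$ because $\Gamma$ is $\cW_c$-stable and its elements are $\succeq0$. Hence $P\subset\Omega$ as well.

It remains to show that $\cW_c.Z$ lies in both $\Phi(Ha)$ and $P$ for every dominant $Z\in\Omega$. Write $X-Z=\sum_{\beta\in S}c_\beta H_\beta$ with $c_\beta\geq0$, and let
\[ Y=X-\sum_{\beta\in S\setminus S_c}c_\beta H_\beta\ \in\ Z+C . \]
Then $Y\in X-\Gamma\subset P$. By repeated use of Lemma \ref{moves}(1), $Y=\Phi(g)$ for some $g\in Ha$. The two sets $P$ and $\Phi((K\cap H)g)\subset\Phi(Ha)$ contain $Y$. They are closed, the first being a polyhedron and the second compact. Both satisfy (\ref{star}), the first because it is convex and $\cW_c$-stable, the second by Lemma \ref{moves}(2). By Lemma \ref{descent}, both contain $\cW_c.Z$.
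\end{proof}

\begin{remark}\label{leaf}
For complex $G$ and antilinear $\tau$, the theorem is phrased in \cite{FO} for the symplectic leaf $M_a$ through $aK\in G/K$. For completeness we check that $\Phi(M_a)=\Phi(Ha)$, which is deduced there from \cite[Lemma 3.2]{FO}.

The Poisson structure comes from the splitting $\fg=\fh\oplus\fh^*$ with $\fh^*=\fa^{-\tau}+i\fa^\tau+\fn$. By definition, it sends a cotangent vector $U\in\Ad(g)\fk$ at $gK$ to the tangent vector generated by the $\fh$-component of $U$. The directions tangent to the leaf are thus generated by $\fh\cap(\Ad(g)\fk+\fh^*)$. We may take $g\in NA$. Then $g$ normalizes $\fh^*$, so
\[ \Ad(g)\fk+\fh^*=\Ad(g)(\fk+\fa^{-\tau}+\fn). \]
This space generates the kernel of $d\Psi$ at $gK$, where $\Psi:G/K\to\fa^\tau$ is the $\fa^\tau$-component of $\log\circ\mu$. Hence the leaves in the orbit $Ha.K$ are tangent exactly to the level sets of $\Psi$ on this orbit.

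An element $c$ of $A^\tau=\exp\fa^\tau\subset H$ translates $\Psi$ by $\log c$ and preserves $\Phi$. So $Ha.K$ is diffeomorphic to $A^\tau\times(Ha.K\cap\Psi^{-1}(0))$. The second factor is then connected, and therefore equal to $M_a$. It follows that $Ha.K=A^\tau M_a$ and $\Phi(M_a)=\Phi(Ha)$.
\end{remark}

\end{document}
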